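\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Ph}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}

\title[Reaching the other side of the quarter plane]{Random walks with arbitrary jumps and drift reaching the other side of the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walks in the quarter plane; Hitting probabilities; Green function; Uniform asymptotics}

\begin{document}

\begin{abstract}
We find the exact asymptotics, as $x\to\infty$ and uniformly in $y$, of the probability that a random walk started at $(x,y)$ crosses the vertical axis before the horizontal one. The jumps may be unbounded and the drift is arbitrary. For zero drift a finite covariance suffices, and the answer is the Brownian probability at a corrected starting point. Finite horizontal variance is also necessary. For non-zero drift, under Cram\'er's condition, three formulas cover all cases. This extends the nearest-neighbor results of van Leeuwaarden and Raschel and answers their question on an interchange of limits.
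\end{abstract}

\maketitle

\section{Introduction}

Start a random walk on $\Z^2$ from a point $(x,y)$ of the positive quadrant, and ask which coordinate axis it crosses first. When $x$ is much larger than $y$, one expects the horizontal axis. We study the probability $p(x,y)$ of the opposite outcome.

Our starting point is the work of van Leeuwaarden and Raschel \cite{LR}, who met this probability in a three-particle model of nucleosome shifting, in the voter model and in the asymmetric exclusion process. They solved a boundary value problem and showed that $p(x,y)$ is of order $1/x$, $\rho^xx^{-3/2}$ or $x^{-1/2}$, according to the drift. Their results require nearest-neighbor steps, non-positive drifts and a fixed $y$. They also observed that the zero-drift constant agrees with that of Brownian motion, and left open the interchange of limits that this suggests. We remove the three restrictions and settle the interchange of limits.

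For centered walks, the closest later results come from the theory of walks in cones of Denisov and Wachtel \cite{DW}. We borrow their idea of running the walk until it is far from the boundary and then passing to Brownian motion. Green functions near the boundary of a cone \cite{DuW,DRTW} and the harmonic measure of a truncated cone \cite{DWh} have been evaluated under more than two moments. The half-plane Green function was treated by Uchiyama \cite{Uch}.

For walks with drift, Ignatiouk-Robert \cite{IR} extended the Green function asymptotics of Ney and Spitzer \cite{NS} to walks killed outside a cone, uniformly on compact sets of interior directions. Nguyen and Wachtel \cite{NW} proved local limit theorems in the quadrant when the drift is parallel to an axis, and the harmonic function $W$ below is theirs. Related two-dimensional ruin problems are studied in \cite{Hog,BM,APP}. Individual regimes of our Theorem~\ref{T3} are close to these works. What is new is a single formula valid for all starting points, including those near either axis and those where one regime changes into another.

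\section{Main results}

Let $S(n)=(X(n),Y(n))$ be a random walk on $\Z^2$ with step $\xi=(\xi_1,\xi_2)$ and drift $m=\E\xi$. A subscript on $\P$ or $\E$ gives the starting point, or only its relevant coordinate. Let $\tau_1$ and $\tau_2$ be the first times at which $X\le0$ and $Y\le0$, and let $\tau=\tau_1\wedge\tau_2$. For $z=(x,y)$ in $Q=\{1,2,\dots\}^2$, put
\[
p(z)=\P_z[\tau_1<\infty,\ \tau_1\le\tau_2].
\]
For nearest-neighbor walks this is the probability studied in \cite{LR}.

If $\xi_2$ is centered with finite positive variance, define
\[
V(y)=y-\E_y[Y(\tau_2)].
\]
The ladder heights then have finite mean \cite[XVIII.5]{Fel}. By the renewal theorem and the Markov property,
\begin{equation}\label{V}
y\le V(y)\le Cy,\qquad V(y)\sim y\ \ (y\to\infty),\qquad \E_y[V(Y(n));\tau_2>n]=V(y).
\end{equation}
We write $V_1$ for the same function built from $X$. Our first assumption is the following.
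\begin{enumerate}
\item[(H1)] The step is centered, with finite and invertible covariance matrix.
\end{enumerate}
With $\sigma_i^2=\E\xi_i^2$, set
\[
\theta=\arccos\Big(-\frac{\E\xi_1\xi_2}{\sigma_1\sigma_2}\Big),\qquad \beta=\frac{\sigma_2}{\sigma_1},\qquad u(x,y)=\frac1\theta\arg(\beta x+ye^{i\theta}).
\]

\begin{thm}\label{T1}
Under {\rm(H1)}, as $x+y\to\infty$ in $Q$,
\[
p(x,y)\sim u(V_1(x),V(y)),\qquad 1-p(x,y)\sim1-u(V_1(x),V(y)).
\]
In particular, whenever $y/x\to0$,
\begin{equation}\label{main}
p(x,y)\sim\frac{\sin\theta}{\beta\theta}\,\frac{V(y)}{x}.
\end{equation}
\end{thm}

Theorem 1 of \cite{LR} is \eqref{main} for nearest-neighbor steps and fixed $y$, where $V(y)=y$. For the voter model we now get $p(x,y)\sim\frac3\pi\arctan\frac{\sqrt3y}{2x+y}$ for all relative sizes of the two groups. In the nucleosome model the particles may jump according to any common symmetric law of finite variance: the constant is unchanged, and $y$ becomes $V(y)$.

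One might hope that the large coordinate needs fewer moments. It does not.

\begin{thm}\label{T2}
If $m=0$, $0<\E\xi_2^2<\infty$ and $\E\xi_1^2=\infty$, then $\limsup_{x\to\infty}xp(x,1)=\infty$.
\end{thm}

We turn to walks with drift, for which we assume:
\begin{enumerate}
\item[(H2)] $m\ne0$, and $\varphi(\lambda)=\E e^{\lambda\cdot\xi}$ is finite on $\R^2$;
\item[(H3)] the support of $\xi$ generates the group $\Z^2$, and any $\lambda\neq0$ with $\lambda\cdot\xi\le0$ a.s.\ has two positive coordinates.
\end{enumerate}
Every irreducible walk satisfies (H3). So do the walks of \cite[Theorem 3]{LR}, which have no steps to the North, North-East or East, provided one step is parallel to an axis.

When $\varphi(\lambda)=1$, let $\P^\lambda$ be the twisted law, under which a step $v$ has probability $e^{\lambda\cdot v}\P[\xi=v]$. Let $\alpha\le0$ be the smallest root of $\varphi(\alpha,0)=1$, and put $\P^\circ=\P^{(\alpha,0)}$ and $m^\circ=\nabla\varphi(\alpha,0)$. Then $m_1^\circ\le0$, with equality only if $m_1=0$. The Cram\'er--Lundberg estimate reads $\P_x[\tau_1<\infty]\sim\kappa e^{\alpha x}$ with $\kappa>0$. If $m_1\le0$, then $\alpha=0$, $\kappa=1$ and $m^\circ=m$.

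The behavior of $p$ is decided by the sign of $m_2^\circ$. Suppose first that $m_2^\circ<0$, and let $t_c=|m_2^\circ|/|m_1^\circ|\in(0,\infty]$. For $t\ge0$, let $\lambda_t=(a_t,b_t)$ minimize $a+tb$ on $\{\varphi\le1\}$. Put
\[
J(t)=\alpha-a_t-tb_t\ge0,\qquad \zeta=\operatorname{sign}(t_c-y/x)\sqrt{2xJ(y/x)}.
\]
Under $\P^{\lambda_0}$ the vertical drift vanishes, and in the next theorem $V$ refers to this law. We write $\Ph$ for the standard normal tail.

\begin{thm}\label{T3}
Assume {\rm(H2)}, {\rm(H3)} and $m_2^\circ<0$. There is a continuous function $B:(0,\infty)\to(0,\infty)$ such that, as $x\to\infty$, uniformly in $y\ge1$,
\begin{equation}\label{unif}
p(x,y)\sim B(y/x)\,\frac{V(y)}{y}\,e^{\alpha x}\,\Ph(\zeta).
\end{equation}
In particular, there is a constant $K>0$ such that, for $y=o(\sqrt x)$,
\begin{equation}\label{32}
p(x,y)\sim K\,V(y)\,x^{-3/2}e^{a_0x+b_0y}.
\end{equation}
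\end{thm}

Lemma~\ref{const} gives $B$ and $K$. The use of the signed root $\zeta$ follows Lugannani and Rice \cite{LuR}. Theorem 2 of \cite{LR} is a case of \eqref{32}, with $\rho=e^{a_0}$. The two remaining signs are simpler.

\begin{thm}\label{T4}
Assume {\rm(H2)} and {\rm(H3)}. The following hold as $x\to\infty$, uniformly in $y\ge1$.
\begin{enumerate}
\item[(i)] If $m_2^\circ=0$, and if $V$ and $\sigma^2=\E^\circ\xi_2^2$ refer to $\P^\circ$, then
\[
p(x,y)\sim\kappa e^{\alpha x}\operatorname{erf}\Big(V(y)\sqrt{|m_1^\circ|/(2\sigma^2x)}\Big).
\]
When $m_1<0=m_2$, the assumptions {\rm(H2)} and {\rm(H3)} can be replaced by $\E|\xi_1|<\infty$ and $0<\E\xi_2^2<\infty$.
\item[(ii)] If $m_2^\circ>0$, then $p(x,y)\sim\kappa e^{\alpha x}\,\P_y^\circ[\tau_2=\infty]$.
\end{enumerate}
\end{thm}

Part (i) contains Theorem 4 of \cite{LR}. All three signs occur in an overloaded tandem queue, with steps $(1,0)$, $(-1,1)$, $(0,-1)$ of positive probabilities $q_0$, $q_1$, $q_2$, where $q_0>q_1$. Here $e^\alpha=q_1/q_0$, $\kappa=1$ and $m_2^\circ=q_0-q_2$. For fixed $y$,
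\[
p(x,y)\sim\Big(\frac{q_1}{q_0}\Big)^x\times
\begin{cases}1-(q_2/q_0)^y&\text{if }q_0>q_2,\\ y\sqrt{(q_0-q_1)/(\pi q_0x)}&\text{if }q_0=q_2,\end{cases}
\]
while \eqref{32} applies if $q_0<q_2$.

Apart from the last assertion of Theorem~\ref{T4}(i), we do not treat heavy-tailed walks with drift. Section~\ref{S3} gives an exact representation of $p$ and the estimates needed to evaluate it. The theorems are proved in Section~\ref{S4}, and Section~\ref{S5} returns to the interchange of limits.

\section{Exact representation and basic estimates}\label{S3}

Positive constants $c,C$ may change from line to line. They never depend on $z$ or $t$. We write $H=\Z\times\{1,2,\dots\}$ and $r(i)=\P[\xi_1\le-i]$.

\subsection{Basic properties of the curve $\varphi=1$}
Assume (H2) and (H3). Replacing the law of $\xi$ by its average with $\delta_0$ affects neither $p$ nor the formulas to be proved. So we assume $\P[\xi=0]>0$, which makes the walk aperiodic.

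Let $z\in\R_+^2\setminus\{0\}$ have slope $t\in[0,\infty]$. By (H3), the convex set $\{\varphi\le1,\ \lambda\cdot z\le0\}$ contains no half-line, so it is compact. The Hessian of $\varphi$ is positive definite and $\inf\varphi<1$. Hence $\lambda\cdot z$ has a unique minimizer $\lambda=\lambda_t=(a,b)$ on $\{\varphi\le1\}$. It is characterized by
\[
\varphi(\lambda)=1,\qquad z=T\nu\ \text{ for some }T>0,\qquad\text{where }\nu=-\nabla\varphi(\lambda).
\]
By the implicit function theorem, $\lambda_t$ depends smoothly on the direction of $z$. Thus the $\lambda_t$ form a compact arc, on which
\[
|\nu|\asymp1,\qquad \Delta:=\E^\lambda(\nu_1\xi_2-\nu_2\xi_1)^2\asymp1 .
\]
Differentiating $\varphi(\lambda_t)=1$ and $\nu_2=t\nu_1$ gives
\begin{equation}\label{J}
J'(t)=-b,\qquad J''(t)=\nu_1^3/\Delta.
\end{equation}

Now let $m_2^\circ<0$. Then $\lambda_{t_c}=(\alpha,0)$, and both $b$ and $J$ are positive on $[0,t_c)$. If $t_c<\infty$, \eqref{J} gives $J\sim\Delta b^2/(2\nu_1^3)$ as $t\to t_c$. If $t_c=\infty$, then $m_1=0$, and Taylor's formula for $\varphi$ at $0$ gives, as $t\to\infty$,
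\begin{equation}\label{vert}
\nu_1\sim-\sigma_1^2a,\qquad b\sim\frac{\nu_1^2}{2|m_2|\sigma_1^2},\qquad \nu_1J\sim\frac{\nu_1^2}{2\sigma_1^2},\qquad\Delta\to m_2^2\sigma_1^2 .
\end{equation}
Put $\chi=1$ in the first case and $\chi=2$ in the second. Then
\begin{equation}\label{chi}
\sqrt{2\nu_1J/\Delta}\sim\chi\,b/\nu_1,\qquad t\uparrow t_c.
\end{equation}
Since $\zeta^2=2T\nu_1J$, it follows that for all $t\in[0,t_c)$,
\begin{equation}\label{scales}
b\le C\nu_1^2,\qquad\zeta\asymp b\sqrt T/\nu_1,\qquad bT\ge c\zeta^2,\qquad x/\sqrt T\ge c\zeta .
\end{equation}

\subsection{Walks started near the horizontal axis}
This subsection does not use (H2) or (H3). The first lemma collects two standard one-dimensional bounds, with explicit constants.

\begin{lem}\label{one}
Let $c_0=\P[\xi_2\ge1]>0$, and let $g(i,j)$ be the mean number of visits of $Y$ to $j$ before $\tau_2$, starting from $i$. Then $g(i,j)\le(i\wedge j)/c_0$. If $\xi_2$ has mean $\mu\ge0$ and variance $\sigma^2$, then
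\[
n\P_i[\tau_2>n]\le\E_i[\tau_2\wedge n]\le i(\mu n+2\sigma\sqrt n)/c_0 .
\]
\end{lem}

\begin{proof}
Split a path from $i$ to $j$ at its first minimum, which has $i\wedge j$ possible values. For each value, the first part has total weight at most $1$. By time reversal, the weight of the second part is the mean number of weak ascending ladder points at a given level, which is at most $1/c_0$.

From $i$, the time $\tau_2$ is at most a sum of $i$ strict descending ladder times. So it suffices to take $i=1$. We have $c_0\P_1[\tau_2>k-1]\le\P_0[Y(1),\dots,Y(k)>0]$. By reversal, the right-hand side is the probability that $k$ is a strict ascending ladder epoch. Its sum over $k\le n$ is at most $\E_0\max_{k\le n}Y(k)\le\mu n+2\sigma\sqrt n$.
\end{proof}

The next lemma is the source of the factor $V(y)$ in all our results.

\begin{lem}\label{layer}
Let $\xi_2$ be centered with finite positive variance, and let $L\to\infty$. Assume either that $\xi_1$ is centered with finite variance and $\ell=L$, or that $\E|\xi_1|<\infty$ and $\ell=L^2$. Let $z=(x,y)$ depend on $L$, with $y=o(L)$, and let $n=\lfloor\delta L^2\rfloor$. For $\eps,\delta\in(0,1]$,
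\begin{equation}\label{horiz}
\P_z\Big[\max_{k\le n\wedge\tau_2}|X(k)-x|\ge\eps\ell\Big]\le C\eps^{-2}\sqrt\delta\,y/L .
\end{equation}
Let $F=F_L$ be uniformly bounded functions on $H$. Suppose that $F(x+i,j)-f(i/\ell,j/L)\to0$, uniformly for $(i/\ell,j/L)$ in compact subsets of $(-\eps_0,\eps_0)\times(0,\infty)$, and that $f(s,k)/k\to A$ as $(s,k)\to(0,0)$. Then
\[
\lim_{\delta\to0}\limsup_{L\to\infty}\Big|\frac{L}{V(y)}\,\E_z[F(S(n));\tau_2>n]-A\Big|=0 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{one}, $\E_z[n\wedge\tau_2]\le C\sqrt\delta\,yL$. Wald's identities give \eqref{horiz}, with Doob's inequality in the first case and Markov's inequality for the sum of the absolute steps in the second. Similarly, for large $L$,
\[
\E_z[Y(n);\tau_2>n,\ Y(n)>\eps L]\le\frac{4}{\eps L}\E_z(Y(n\wedge\tau_2)-y)^2\le C\eps^{-1}\sqrt\delta\,y .
\]
The Markov property at time $\lfloor n/2\rfloor$ and the central limit theorem give
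\[
\P_z[\tau_2>n,\ Y(n)<\delta^2L]\le C\frac{y}{\sqrt\delta L}\big(\delta^{3/2}+o(1)\big).
\]
Let $\mathcal E=\{|X(n)-x|\le\eps\ell,\ \delta^2L\le Y(n)\le\eps L\}$. These three bounds and \eqref{V} show that
\[
\E_z[L+V(Y(n));\ \tau_2>n,\ \mathcal E^c]\le\big(C\eps^{-2}\sqrt\delta+o(1)\big)y .
\]
On $\mathcal E$ we have $|LF(S(n))-AV(Y(n))|\le(\eta(\eps)+o(1))V(Y(n))$, where $\eta(\eps)\to0$ as $\eps\to0$. Apply the last identity in \eqref{V}, and let $L\to\infty$, $\delta\to0$ and $\eps\to0$ in this order.
\end{proof}

\subsection{Exact hitting probabilities}
Assume (H2) and (H3) again. Given $\lambda$ with $\varphi(\lambda)=1$, let $\hP$ be the law of the walk whose step is distributed as $-\xi$ under $\P^\lambda$. Its drift is $\nu=-\nabla\varphi(\lambda)$. Let $\hG(d)=\sum_n\hP_0[S(n)=d]$, and let $\hG_Q(w,z)$ and $\hG_H(w,z)$ be the Green functions of this walk killed outside $Q$ and $H$. Decompose $p$ according to the last position $w$ in $Q$, then twist and reverse the path. This gives
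\begin{equation}\label{rep}
p(z)=e^{\lambda\cdot z}\sum_{w\in Q}r(w_1)e^{-\lambda\cdot w}\,\hG_Q(w,z).
\end{equation}
By (H2), $r(i)e^{-ai}\le Ce^{-i}$ along the whole arc. Define
\[
\Lambda=\sum_{w\in Q}r(w_1)e^{-\lambda\cdot w}\,\hP_w[\tau=\infty],\qquad
\Psi=\sum_{i\ge1}r(i)e^{-ai}\,\hP_i[\tau_1=\infty].
\]
Suppose $m_1\ne0$, and apply the decomposition \eqref{rep} to $X$ alone. By the renewal theorem, the reversed killed Green function from $i$ to $x$ is bounded and tends to $\hP_i[\tau_1=\infty]/\nu_1$. Hence
\begin{equation}\label{kappa}
\kappa=\Psi/\nu_1\qquad\text{at }\lambda=(\alpha,0).
\end{equation}
Summing over the last position and using $g(j,i)\le Ci$, we also get
\begin{equation}\label{under}
\hP_j[\tau_2<\infty,\ Y(\tau_2)\le-k]\le Ce^{-k},\qquad j\ge1,\ k\ge0 .
\end{equation}

We need the following form of the theorem of Ney and Spitzer \cite{NS}.

\begin{lem}\label{green}
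Let $T_d=d\cdot\nu/|\nu|^2$, and let $e(d)$ be the distance from $d$ to $\R_+\nu$. Uniformly along the arc and in $d\in\Z^2$,
\begin{align}
\hG(d)&\le C(1+|d|)^{-1/2}\exp\Big(-\frac{c\,e(d)^2}{1+|d|}\Big),\label{Ga}\\
\hG(d)&=\frac1{\sqrt{2\pi T_d\Delta}}\Big[\exp\Big(-\frac{\det(\nu,d)^2}{2T_d\Delta}\Big)+o(1)\Big],\qquad T_d\to\infty.\label{Gb}
\end{align}
\end{lem}

\begin{proof}
The local limit theorem holds uniformly over compact sets of twists, and bounds point probabilities by $C/n$. Applying this bound after a further twist by $c(d-n\nu)/(n+|d|)$ gives
\[
\hP_0[S(n)=d]\le\frac Cn\exp\Big(-\frac{c|d-n\nu|^2}{n+|d|}\Big),\qquad n\ge1.
\]
The terms with $n\notin[c|d|,C|d|]$ sum to $O(e^{-c|d|})$. For the others use $|d-n\nu|^2\ge e(d)^2+c(n-T_d^+)^2$. This proves \eqref{Ga}.

The same bounds show that in \eqref{Gb} we may assume $e(d)\le M\sqrt{T_d}$ and $|n-T_d|\le M\sqrt{T_d}$, at a cost that vanishes as $M\to\infty$. In this range the local limit theorem turns the sum over $n$ into a Gaussian Riemann sum. Its value is as stated, since the covariance matrix $\Sigma$ satisfies $\det\Sigma\cdot\nu^{\top}\Sigma^{-1}\nu=\Delta$.
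\end{proof}

\section{Asymptotic analysis}\label{S4}

To prove a uniform statement it suffices to prove it along sequences of starting points, and we pass to subsequences freely.

\subsection{Proofs of Theorems \ref{T1} and \ref{T2} (zero-drift case)}

\begin{proof}[Proof of Theorem \ref{T1}]
The map $(x,y)\mapsto\beta x+ye^{i\theta}$ sends the limiting Brownian motion to an isotropic one, and the quadrant to a wedge of angle $\theta$. So $u$ is the Brownian analogue of $p$, as computed in \cite[Section 5]{LR}. Brownian motion leaves the wedge almost surely, avoids its vertex, and crosses a side as soon as it hits it. Donsker's theorem therefore gives $p(z)-u(z)\to0$ when $|z|\to\infty$ and $y/x$ converges in $(0,\infty)$. Since $V(y)\sim y$ and $V_1(x)\sim x$, the theorem holds in these directions.

Let $y/x\to0$. Apply Lemma~\ref{layer} with $L=\ell=x$ and $F=p$, extended by $1$ on $H\setminus Q$. By the above, $f(s,k)=u(1+s,k)$, so $A=\sin\theta/(\beta\theta)$. The Markov property and \eqref{horiz} give
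\[
\big|p(z)-\E_z[F(S(n));\tau_2>n]\big|\le\P_z[\tau_1\le n\wedge\tau_2]\le C\sqrt\delta\,y/x .
\]
This proves \eqref{main}, and hence both equivalences when $y/x\to0$. The argument applies unchanged to $\P_z[\tau_1<\tau_2]$. Exchanging the coordinates in that version settles the case $y/x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $p(x,1)\le C/x$ for all $x$. We use two classical facts. First, $\P_1[\tau_2>k]\ge c/\sqrt{k+1}$ \cite[XII.7]{Fel}. Second, by the concentration inequality of Esseen \cite{Ess}, infinite variance implies
\begin{equation}\label{conc}
\P_0[|X(n)|\le M\sqrt n]\to0\qquad\text{for every }M.
\end{equation}

\textit{Step 1.} By Lemma~\ref{one} and Wald's identity, the absolute horizontal steps up to time $k\wedge\tau_2$ sum to $x$ or more with probability at most $C\sqrt k/x$. So $\P_{(x,1)}[\tau>k,\ X(k)\le2x]\ge c/\sqrt{k+1}$ for $k\le\eps x$, if $\eps$ is small. Summing over $k$ gives $p(x,1)\ge c\sqrt x\,r(2x)$. Hence $r(x)\le Cx^{-3/2}$.

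\textit{Step 2.} From now on the walk starts at $0$. Put $\mu_n=\E X(n)^-=\E X(n)^+$. Cut the path at the strict descending ladder epochs of $Y$. The pieces are i.i.d. The depth $D$ to which $X$ falls below its initial value during a piece satisfies $\P[D\ge x]=p(x,1)$. The number of pieces begun before time $n$ is a stopping time for the pieces, with mean at most $C\sqrt n$. By Wald's identity and Step 1,
\[
\mu_n\le C\sqrt n\,\E[D\wedge n^3]+n\,\E(\xi_1^--n^2)^+\le C\sqrt n\log n,\qquad n\ge2.
\]
Let $\eps_n=\P[X(n)<0]$. Splitting $X(2n)$ into two halves gives
\[
\mu_{2n}\ge2\,\E(X(n)^--10\mu_n)^+\,\P[0\le X(n)\le10\mu_n]\ge2\mu_n(1-10\eps_n)(0.9-\eps_n)
\]
whenever $\eps_n<0.1$. If $\eps_n\to0$, then eventually $\mu_{2n}\ge1.7\mu_n$, which contradicts the previous bound. So $\eps_n\ge c$ along a subsequence, to which we now restrict $n$.

\textit{Step 3.} Choose possible steps $v,v'$ with $v_2>v_2'$. Condition on the set $I$ of times $k\le n$ at which one of them is taken, and on all other steps. Then $S(n)=S'+Z(v-v')$, where $S'$ is determined by the conditioning and $Z$ is a centered binomial variable with $|I|$ trials. Both $Z$ and $Y(n)$ are of order $\sqrt n$ in probability. So, for a large fixed $R$, the event
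\[
\{S_1'\le R\sqrt n,\ \ S_2'\ge-R\sqrt n,\ \ |I|\ge cn\}
\]
has probability bounded below. On it, $Z/\sqrt n\in[R+1,R+2]$ with conditional probability bounded below. Hence $\P[X(n)\le C\sqrt n,\ Y(n)\ge\sqrt n]\ge c$. By \eqref{conc}, for every $M$ and all large $n$,
\[
\P[X(n)\le-M\sqrt n,\ Y(n)\ge\sqrt n]\ge c/2 .
\]

\textit{Step 4.} We use the cyclic shift argument of \cite[XII.6]{Fel}. Let $N$ be the number of cyclic shifts of the first $n$ steps for which all vertical partial sums are positive. Let $Y^*$ be the maximum of the reversed walk $Y(n)-Y(n-k)$, $0\le k\le n$. Each strict ascending ladder height of this walk in $(Y^*-Y(n),Y^*]$ gives such a shift. The ladder heights obey the strong law of large numbers, and $Y^*/\sqrt n$ is tight. Hence $\P[Y(n)\ge\sqrt n,\ N<c\sqrt n]\to0$ for small $c$. Since $X(n)$ is invariant under shifts,
\[
p(\lfloor M\sqrt n\rfloor,1)\ge n^{-1}\E[N;\ X(n)\le-M\sqrt n]\ge c/\sqrt n ,
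\]
with $c$ independent of $M$. This is a contradiction for large $M$.
\end{proof}

\subsection{Proofs of Theorems \ref{T3} and \ref{T4} (non-zero-drift case)}
In Lemmas \ref{const}--\ref{axis} we assume (H2), (H3) and $m_2^\circ<0$. At $t=0$, let $\sigma^2=\hE\xi_2^2$, let $\hV$ be the function $V$ of the reversed walk, and put
\[
W(w)=\hV(w_2)-\hE_w[\hV(Y(\tau_1));\tau_1<\tau_2],\qquad
\Lambda_0=\frac2{\sigma^2}\sum_{w\in Q}r(w_1)e^{-\lambda_0\cdot w}W(w).
\]

\begin{lem}\label{const}
As a function of $t$, $\Lambda$ is positive and continuous on $(0,t_c)$. Moreover $\Lambda_0\in(0,\infty)$, and
\begin{equation}\label{Lam}
\Lambda\sim\Lambda_0\nu_2\quad(t\downarrow0),\qquad\Lambda\sim\kappa\nu_1/b\quad(t\uparrow t_c).
\end{equation}
Theorem~\ref{T3} holds with
\[
B(t)=\begin{cases}\Lambda\sqrt{2\nu_1J(t)/\Delta}&\text{if }t<t_c,\\ \kappa&\text{if }t\ge t_c,\end{cases}
\qquad K=\Lambda_0\sqrt{\frac{\nu_1}{2\pi\sigma^2}}\,\bigg|_{t=0}.
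\]
\end{lem}

We prove here the assertions on $\Lambda$. The last one is proved with the theorem. By \eqref{chi} and \eqref{Lam}, $B(t)\to\chi\kappa$ as $t\uparrow t_c$. Thus $B$ is continuous, and it tends to $2$ at infinity if $t_c=\infty$.

\begin{proof}[Proof of the assertions on $\Lambda$]
For $t\in(0,t_c)$ both coordinates of $\nu$ are positive. So $\hP_w[n<\tau<\infty]\le Ce^{-cn}$ locally uniformly in $t$, and continuity follows. For positivity, note that $r(1)>0$ and $\hP_{(1,j)}[\tau=\infty]\to\hP_1[\tau_1=\infty]>0$ as $j\to\infty$.

Let $t\downarrow0$, and let $\gamma\sim2\nu_2/\sigma^2$ be the positive root of $\hE e^{-\gamma\xi_2}=1$. By optional stopping,
\[
h_t(j):=\hP_j[\tau_2=\infty]=1-e^{-\gamma j}+\hE_j[e^{-\gamma Y(\tau_2)}-1;\tau_2<\infty].
\]
The law of $Y(\tau_2)$ converges to its law at $t=0$, where $\tau_2$ is a.s.\ finite. With \eqref{under}, this gives $h_t(j)/\nu_2\to2\hV(j)/\sigma^2$. Next,
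\[
\hP_w[\tau=\infty]=h_t(w_2)-\hE_w[h_t(Y(\tau_1));\tau_1<\tau_2].
\]
We have $h_t(j)\le C\nu_2j$ by Lemma~\ref{one}, and $\hP_w[\tau_1=k]\le e^{-ck}$ for small $t$. Dominated convergence gives $\hP_w[\tau=\infty]/\nu_2\to2W(w)/\sigma^2$, and then $\Lambda/\nu_2\to\Lambda_0<\infty$. Finally $\Lambda_0>0$, since $W\ge0$ and $W(1,j)/j\to\hP_1[\tau_1=\infty]>0$.

Let $t\uparrow t_c$. Now $\nu_2\ge c$, so $\hP_w[\tau_2<\infty]\le e^{-cw_2}$ and
\[
\Lambda=\Psi/(e^b-1)+O(1).
\]
As $\nu_1/b\to\infty$, it remains to show that $\Psi/\nu_1\to\kappa$. If $t_c<\infty$, this follows from \eqref{kappa} by continuity. If $t_c=\infty$, apply \eqref{kappa} to the twisted walk, whose horizontal drift is negative. This gives $\sum_i\P^\lambda[\xi_1\le-i]\,\hP_i[\tau_1=\infty]=\nu_1$. Since
\[
\big|r(i)e^{-ai}-\P^\lambda[\xi_1\le-i]\big|\le C|\lambda|e^{-i},\qquad \hP_i[\tau_1=\infty]\le Ci\nu_1,\qquad\lambda\to0,
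\]
we get $\Psi/\nu_1\to1=\kappa$.
\end{proof}

The next two lemmas treat starting points far from both axes and near the horizontal axis.

\begin{lem}\label{inner}
Let $z=T\nu$, where $T\to\infty$ and $(x\wedge y)/\sqrt T\to\infty$. Put $\omega(w)=\min(1,\nu_1w_1,\nu_2w_2)$. Uniformly in $w\in Q$ with $|w|\le|z|/4$,
\[
\hG_Q(w,z)=\hP_w[\tau=\infty]\,\hG(z-w)+o(T^{-1/2}\omega(w)).
\]
\end{lem}

\begin{proof}
Put $\nu_*=\nu_1\wedge\nu_2$, so that $T\nu_*^2\to\infty$. Choose an even $n=o(T)$ with $n\nu_*^2\to\infty$. By Lemma~\ref{one},
\begin{equation}\label{om}
\hP_w[\tau>n/2]\le C\omega(w),\qquad\hE_w[\tau\wedge n]\le Cn\,\omega(w).
\end{equation}
A Chernoff bound for the steps after time $n/2$ then gives
\begin{equation}\label{late}
\hP_w[n<\tau<\infty]\le C\omega(w)e^{-cn\nu_*^2}=o(\omega(w)).
\end{equation}

We claim that $\hG(z-v)\le CT^{-1/2}$ for $v\notin Q$. Let $d=z-v$, and choose $i$ with $d_i\ge z_i$. If $|d|\ge|z|/4$, the claim follows from \eqref{Ga}. Otherwise $T_d\le T/4$, so $e(d)\ge3z_i/4$, and \eqref{Ga} gives $\hG(d)\le C/z_i$. This proves the claim. By the Markov property at $\tau$,
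\begin{equation}\label{kill}
0\le\hG(z-v)-\hG_Q(v,z)\le CT^{-1/2}\,\hP_v[\tau<\infty],\qquad v\in Q.
\end{equation}

The walk leaves the disc $\{|v|\le|z|/2\}$ by time $n$ with probability $O(e^{-cT})$. This is negligible, because $\hG$ is bounded and $\omega(w)\ge cT^{-1/2}$. The Markov property at time $n$, \eqref{late} and \eqref{kill} give
\[
\hG_Q(w,z)=\hE_w[\hG(z-S(n));\ \tau>n,\ |S(n)|\le|z|/2]+o(T^{-1/2}\omega(w)).
\]
The integrand is at most $CT^{-1/2}$. Put $\eps=(n/T)^{1/4}$. By \eqref{om} and Wald's identity,
\[
\hP_w[\tau>n,\ |S(n)-w-n\nu|>\eps\sqrt T]\le C\omega(w)\,n/(\eps^2T)=o(\omega(w)).
\]
When $|S(n)-w-n\nu|\le\eps\sqrt T$, \eqref{Gb} gives $\hG(z-S(n))=\hG(z-w)+o(T^{-1/2})$. We conclude with \eqref{om} and \eqref{late}.
\end{proof}

\begin{lem}\label{axis}
Take $\lambda=\lambda_0$, $T=x/\nu_1$ and $q(z)=e^{-\lambda_0\cdot z}p(z)$. If $x\to\infty$ and $y=O(\sqrt x)$, then
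\[
q(z)\sim\frac{\Lambda_0V(y)}{\sqrt{2\pi\Delta}\;T^{3/2}}\exp\Big(-\frac{y^2}{2\sigma^2T}\Big).
\]
\end{lem}

\begin{proof}
Here $\nu=(\nu_1,0)$ and $\Delta=\nu_1^2\sigma^2$. Let $n=\lfloor\delta T\rfloor$ with $\delta\le1/8$.

\textit{Step 1: upper bounds.} Let $y\ge1$ be arbitrary, and let $v\in H$ with $v_1\le x/4$. Started from $v$, the reversed walk keeps $X\le x/2$ until time $n$, except with probability $O(e^{-cx})$. Hence
\begin{equation}\label{mk}
\hG_H(v,z)=\hE_v[\hG_H(S(n),z);\ X(n)\le x/2,\ \tau_2>n]+O(e^{-cx}).
\end{equation}
The integrand is at most $CT^{-1/2}$ by \eqref{Ga}. Taking $\delta=1/8$ and using Lemma~\ref{one}, we get
\begin{equation}\label{dom}
\hG_H(v,z)\le Cv_2/T,\qquad v_1\le x/4 .
\end{equation}
In \eqref{rep}, the terms with $w_1>x/4$ sum to $O(e^{-cx})$. Therefore $q(z)\le C/x$ on all of $Q$.

\textit{Step 2: the case $y/\sqrt T\to h\in(0,\infty)$.} We use an approximate reflection principle. Let $\bar z=(x,-y)$. For $v\in H$, the Markov property at $\tau_2$ gives
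\[
\hG_H(v,z)=\hG(z-v)-\hG(\bar z-v)-\hE_v\big[\hG(z-S(\tau_2))-\hG(\bar z-S(\tau_2))\big].
\]
The expectation is $o(T^{-1/2})$, uniformly in $v$. Indeed, by \eqref{under} we may assume $|Y(\tau_2)|\le T^{1/4}$. If $x-X(\tau_2)\ge\eps x$, the difference is $o(T^{-1/2})$ by \eqref{Gb}. Otherwise both terms are at most $C\sqrt\eps\,T^{-1/2}$ for large $x$, by \eqref{Ga}.

Fix $w\in H$. Apply Lemma~\ref{layer} to the reversed walk started at $w$, with $L=\sqrt T$, $\ell=T$ and $F(v)=\sqrt{2\pi T\Delta}\,\hG_H(v,z)\mathbf 1_{\{v_1\le x/2\}}$. By \eqref{Gb}, with $\vartheta=1-s/\nu_1$,
\[
f(s,k)=\vartheta^{-1/2}\Big(e^{-(h-k)^2/(2\sigma^2\vartheta)}-e^{-(h+k)^2/(2\sigma^2\vartheta)}\Big),\qquad A=\frac{2h}{\sigma^2}e^{-h^2/(2\sigma^2)} .
\]
With \eqref{mk}, this gives $\sqrt{2\pi\Delta}\,T\,\hG_H(w,z)\to A\hV(w_2)$. For $w\in Q$,
\[
\hG_Q(w,z)=\hG_H(w,z)-\hE_w[\hG_H(S(\tau_1),z);\tau_1<\tau_2].
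\]
By \eqref{dom}, dominated convergence applies here and then in \eqref{rep}. We obtain $\sqrt{2\pi\Delta}\,Tq(z)\to\Lambda_0he^{-h^2/(2\sigma^2)}$, as claimed.

\textit{Step 3: the case $y=o(\sqrt T)$.} The Markov property under $\P^{\lambda_0}$ gives
\[
q(z)=\E_z^{\lambda_0}[q(S(n));\tau>n]+\sum_{k<n}\E_z^{\lambda_0}\big[r(X(k))e^{-\lambda_0\cdot S(k)};\tau>k\big].
\]
Both integrands are bounded, and the second is at most $Ce^{-X(k)}$. Moreover $X\ge x/2$ until time $n$, except with probability $O(e^{-cx})$. So, with $F(v)=Tq(v)\mathbf 1_{\{v_1\ge x/2\}}$,
\[
Tq(z)=\E_z^{\lambda_0}[F(S(n));\tau_2>n]+O(e^{-cx}).
\]
By Step 1, $F$ is bounded. By Step 2, Lemma~\ref{layer} applies with $L=\sqrt T$, $\ell=T$ and, for $\vartheta=1+s/\nu_1$,
\[
f(s,k)=\Lambda_0(2\pi\Delta)^{-1/2}\,\vartheta^{-3/2}\,k\,e^{-k^2/(2\sigma^2\vartheta)}.
\]
It gives $Tq(z)\sim\Lambda_0(2\pi\Delta)^{-1/2}V(y)/\sqrt T$.
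\end{proof}

Our last lemma covers the range in which $p(z)$ is comparable to $e^{\alpha x}$.

\begin{lem}\label{clt}
Under {\rm(H2)} and {\rm(H3)}, as $x\to\infty$, uniformly in $y$,
\begin{equation}\label{star}
e^{-\alpha x}p(z)=\kappa\,\P_z^\circ[\tau_1\le\tau_2]+o(1).
\end{equation}
If $m_1\ne0$ and $m_2^\circ<0$, then also $\P_z^\circ[\tau_1\le\tau_2]=\Ph\big((t_cx-y)\sqrt{J''(t_c)/x}\big)+o(1)$.
\end{lem}

\begin{proof}
If $m_1=0$ there is nothing to prove, so let $m_1^\circ<0$ and work under $\P^\circ$. We have $e^{-\alpha x}p(z)=\E_z^\circ[e^{-\alpha X(\tau_1)};\tau_1\le\tau_2]$, and the integrand is at most $1$.

Let $\tau'$ be the first time at which $X\le x^{1/5}$, and put $t^\circ=m_2^\circ/m_1^\circ$. The overshoot at $\tau'$ is tight, and $\tau'/x\to1/|m_1^\circ|$ in probability. The walk $Y-t^\circ X$ is centered and non-degenerate. By Anscombe's central limit theorem, $(Y(\tau')-y+t^\circ x)/\sqrt x$ converges to a centered normal law of variance $\E^\circ(\xi_2-t^\circ\xi_1)^2/|m_1^\circ|$. In particular $\P_z^\circ[|Y(\tau')|\le x^{1/3}]\to0$, uniformly in $y$.

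Between $\tau'$ and $\tau_1$ the walk moves by $O(x^{1/5})$ in probability. So the events $\{\tau_1\le\tau_2\}$ and $\{\tau'<\tau_2\}$ differ with probability $o(1)$. Since $X(\tau')\to\infty$ in probability and $\E_i^\circ e^{-\alpha X(\tau_1)}\to\kappa$ as $i\to\infty$, the Markov property at $\tau'$ gives \eqref{star}.

If $m_2^\circ<0$, then $Y$ rises by $x^{1/3}$ after $\tau_2$ with probability $o(1)$. So $\{\tau'<\tau_2\}$ may be replaced by $\{Y(\tau')>0\}$. Here $t^\circ=t_c$, and the variance above is $1/J''(t_c)$ by \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} and end of the proof of Lemma \ref{const}]
Let $x\to\infty$ and $t=y/x$. Up to subsequences there are three cases.

\textit{Case 1: $\zeta$ is bounded above.} Then $\liminf t\ge t_c$, so $V(y)/y\to1$ and $B(t)\to\chi\kappa$.

Let $t_c<\infty$. The function $J$ is convex, with $J(t)\sim J''(t_c)(t-t_c)^2/2$ near $t_c$. So $\zeta$ and $(t_cx-y)\sqrt{J''(t_c)/x}$ either differ by $o(1)$ or both tend to $-\infty$. Lemma~\ref{clt} gives \eqref{unif}.

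Let $t_c=\infty$. Then $T\sim y/|m_2|$, so $\tau_2/T\to1$ in probability. By \eqref{vert}, $\zeta\sim x/(\sigma_1\sqrt T)$. Donsker's theorem for $X$ gives $p(z)=2\Ph(\zeta)+o(1)$, which is \eqref{unif}.

In the other two cases $\zeta\to+\infty$. Since $\Ph(\zeta)\sim e^{-\zeta^2/2}/(\zeta\sqrt{2\pi})$ and $\alpha x-\zeta^2/2=\lambda_t\cdot z$, the claim \eqref{unif} becomes
\begin{equation}\label{goal}
p(z)\sim\frac{V(y)}y\,\frac{\Lambda\,e^{\lambda_t\cdot z}}{\sqrt{2\pi T\Delta}} .
\end{equation}

\textit{Case 2: $y=O(\sqrt x)$.} Here $\Lambda\sim\Lambda_0y/T$ by \eqref{Lam}, and $\lambda_t\cdot z=\lambda_0\cdot z-y^2/(2\sigma^2T)+o(1)$ by \eqref{J}. So \eqref{goal} and \eqref{32} follow from Lemma~\ref{axis}.

\textit{Case 3: $\zeta\to+\infty$ and $y/\sqrt x\to\infty$.} Use \eqref{rep} with $\lambda=\lambda_t$, and put $\nu_*=\nu_1\wedge\nu_2$. By \eqref{scales} and $T\asymp x+y$, Lemma~\ref{inner} applies. By \eqref{Lam}, $\Lambda\asymp\nu_*/b$. So errors $o(T^{-1/2}\nu_*/b)$ in the sum \eqref{rep} are negligible.

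Consider first the terms with $|w|>|z|/4$. They have $w_1>cT$ or $w_2>cT$. Reversing time and applying Lemma~\ref{one} to $X$ gives $\sum_{w_2}\hG_Q(w,z)\le Cw_1$. Hence these terms sum to $O(e^{-cbT})$. If $t$ stays away from $t_c$, this is negligible because $b\ge c$ and $\nu_*\ge T^{-1/2}$. If $t\to t_c$, it is negligible because $bT\ge c\zeta^2$, while $T^{-1/2}\nu_*/b\asymp1/\zeta$.

For the other terms, note that $\omega(w)\le C\nu_*w_1(1+bw_2)$. Indeed $b\ge c$ for small $t$, and $\nu_*\asymp\nu_1$ otherwise. Consequently
\[
r(w_1)e^{-\lambda\cdot w}\omega(w)\le C\nu_*\,w_1e^{-w_1}(1+bw_2)e^{-bw_2}.
\]
The right-hand side has total mass $O(\nu_*/b)$, so the error in Lemma~\ref{inner} is negligible. Its mass outside the box $\{w_1\le M,\ w_2\le M/b\}$ is at most $\eta(M)\nu_*/b$, where $\eta(M)\to0$ as $M\to\infty$. Since $\hP_w[\tau=\infty]\le C\omega(w)$ and $\hG(z-w)\le CT^{-1/2}$, we may restrict both the sum and $\Lambda$ to this box.

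In the box, \eqref{scales} gives $|w|=O(1/b)=o(T)$ and $\det(\nu,w)=O(1+\nu_1/b)=o(\sqrt T)$. By \eqref{Gb}, $\hG(z-w)\sim(2\pi T\Delta)^{-1/2}$ uniformly there. Since $V(y)/y\to1$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For (ii), note that under $\P^\circ$ the time $\tau_1$ is a.s.\ finite and tends to infinity in probability. Also $\sup_y\P_y^\circ[n<\tau_2<\infty]\to0$ as $n\to\infty$. Hence $\P_z^\circ[\tau_1\le\tau_2]=\P_y^\circ[\tau_2=\infty]+o(1)$. The last probability is at least $\P_1^\circ[\tau_2=\infty]>0$, so \eqref{star} gives the result.

For (i), we have $m_1^\circ<0$, and $\tau_1/x\to1/|m_1^\circ|$ in probability. If $y/\sqrt x$ converges in $(0,\infty]$, the result follows from \eqref{star} and Donsker's theorem for $Y$. If $y=o(\sqrt x)$, put $F(v)=e^{-\alpha v_1}p(v)\le1$ on $Q$, and $F=1$ on $H\setminus Q$. Under $\P^\circ$, Lemma~\ref{layer} applies with $L=\sqrt x$, $\ell=x$ and
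\[
f(s,k)=\kappa\operatorname{erf}\Big(k\sqrt{|m_1^\circ|/(2\sigma^2(1+s))}\Big).
\]
By \eqref{horiz},
\[
\big|F(z)-\E_z^\circ[F(S(n));\tau_2>n]\big|\le\P_z^\circ[\tau_1\le n\wedge\tau_2]\le C\sqrt\delta\,y/L,
\]
and the result follows. When $m_1<0$, \eqref{star} is an identity and $\P^\circ=\P$. The proof then uses only $\E|\xi_1|<\infty$ and $0<\E\xi_2^2<\infty$.
\end{proof}

\section{Continuum limit for the zero-drift case}\label{S5}

The question left open in \cite{LR} is whether the walk may be replaced by its Brownian limit before letting $x\to\infty$. Theorem~\ref{T1} says exactly when this is so.

\begin{cor}
Under {\rm(H1)}, $p(x,y)/u(x,y)\sim V(y)/y$ as $x\to\infty$, uniformly in $y\ge1$. Hence $p(x,y)/u(x,y)\to1$ uniformly in $y$ if and only if $\P[\xi_2\le-2]=0$.
\end{cor}

\begin{proof}
If $y/x\to0$, compare \eqref{main} with $u(x,y)\sim y\sin\theta/(\beta\theta x)$. If $y/x$ is bounded below, use Theorem~\ref{T1} and \eqref{V}. Finally, $V(y)=y$ for all $y$ exactly when $Y$ cannot jump over $0$ from above.
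\end{proof}

The interchange of limits is therefore valid for every nearest-neighbor walk satisfying (H1). For larger downward jumps it fails, and the missing factor is $V(y)/y$.

\end{document}
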